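\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}_\infty}
\newcommand{\KL}{\mathcal{D}_{\rm KL}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\norm}[1]{\Vert #1\Vert_{L^1}}

\numberwithin{equation}{section}

\title[A comparison principle for the infinitesimal model]{A comparison principle for the Fisher infinitesimal model\\ with strongly convex selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

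\begin{abstract}
Calvez, Poyato and Santambrogio proved that the Fisher infinitesimal model with strongly convex selection has a log-concave quasi-equilibrium, and that each generation contracts the $L^\infty$ Fisher information relative to it. We give an elementary proof of their theorem, with the same contraction factor. Reproduction preserves the likelihood ratio order between two densities when one of them is log-concave, and it acts explicitly on exponential tilts. These two facts give the contraction, and the quasi-equilibrium is then the limit of a monotone iteration on the whole line. No Monge--Amp\`ere equation, diffusion process, truncated problem or functional inequality is needed. In an appendix we also deduce unconditional uniqueness of the quasi-equilibrium and convergence from every integrable initial datum.
\end{abstract}

\maketitle

\section{Introduction}

We study the recursion
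\begin{equation}\label{E-model}
F_n=\cT[F_{n-1}],\quad n\geq 1,
\end{equation}
in which $F_n(x)$ is the density of individuals with trait $x\in\R$ in the $n$-th generation of a sexual population. For $F\in L^1_+(\R)\setminus\{0\}$ one sets
\begin{equation}\label{E-operators}
\cT[F]:=e^{-m}\,\cB[F],\qquad
\cB[F](x):=\frac{1}{\norm{F}}\iint_{\R^2}G\left(x-\frac{x_1+x_2}{2}\right)F(x_1)\,F(x_2)\,dx_1\,dx_2,
\end{equation}
with $G(x):=(2\pi)^{-1/2}e^{-x^2/2}$. Thus a child receives the mean of its parents' traits plus a Gaussian noise, which is {\it Fisher's infinitesimal model} \cite{BEV,Fisher}, and then survives with probability $e^{-m(x)}$. A {\it quasi-equilibrium} is a solution of the form $\lambda^nF$, where
\begin{equation}\label{E-eigen}
\lambda F=\cT[F],\qquad F\geq 0,\qquad \int_\R F(x)\,dx=1.
\end{equation}

The mortality $m:\R\to\R$ is assumed to satisfy
\begin{gather}
x\mapsto m(x)-\frac{\alpha}{2}x^2\quad\mbox{is convex for some }\alpha>0,\tag{H1}\label{H1}\\
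m\geq 0,\qquad m(0)=0.\tag{H2}\label{H2}
\end{gather}
In particular $m(x)\geq\alpha x^2/2$. Let $\beta$ be the unique positive root of
\begin{equation}\label{E-beta}
\beta=\alpha+\frac{2\beta}{1+2\beta}.
\end{equation}
Then $\beta>\frac12$, so both of the following numbers lie in $(0,1)$:
\begin{equation}\label{E-constants}
\gamma:=\frac{2\beta}{1+2\beta}=\beta-\alpha,\qquad \kappa:=\frac{2}{1+2\beta}=2(1-\gamma).
\end{equation}
For positive functions $P$ and $Q$, the $L^\infty$ relative Fisher information $\cI(P\Vert Q)$ is the Lipschitz constant of $\log(P/Q)$. It equals $\Vert\frac{d}{dx}\log\frac PQ\Vert_{L^\infty}$ when $P/Q$ is $C^1$, and it is unchanged when $P$ or $Q$ is multiplied by a positive constant. For probability densities we also use the relative entropy $\KL(P\Vert Q):=\int_\R P\log(P/Q)\,dx$.

Our purpose is to give a short proof of the following result of {\sc V. Calvez}, {\sc D. Poyato} and {\sc F. Santambrogio} \cite[Theorem 1.1]{CPS}.

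\begin{theorem}\label{T-main}
Under \eqref{H1}--\eqref{H2} we have:
\begin{enumerate}[label=(\roman*)]
\item {\rm({\bf Existence of quasi-equilibrium})}\\
Problem \eqref{E-eigen} has a solution $(\blambda,\bF)$ such that $\bF$ is positive and $\beta$-log-concave, and $e^m\bF\in C^\infty(\R)$. No other solution $(\lambda,F)$ satisfies $\cI(F\Vert\bF)<\infty$.
\item {\rm({\bf One-step contraction})}\\
Let $F_0\in L^1_+(\R)$ be positive, with
\begin{equation}\tag{H3}\label{H3}
L_0:=\cI(F_0\Vert\bF)<\infty.
\end{equation}
Then the solution of \eqref{E-model} satisfies, for all $n\geq 1$,
$$\cI(F_n\Vert\bF)\leq\frac{2}{1+2\beta}\,\cI(F_{n-1}\Vert\bF).$$
\item {\rm({\bf Asynchronous exponential growth})}\\
For the same initial data and all $n\geq1$,
$$\left|\frac{\norm{F_n}}{\norm{F_{n-1}}}-\blambda\right|\leq\frac{L_0}{\beta\kappa}\left(\frac{2}{1+2\beta}\right)^{n},\qquad
\KL\left(\left.\frac{F_n}{\norm{F_n}}\right\Vert\bF\right)\leq\frac{L_0^2}{\beta}\left(\frac{2}{1+2\beta}\right)^{2n}.$$
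\end{enumerate}
\end{theorem}

\begin{remark}[Regularity]
The statement in \cite{CPS} reads $\bF\in C^\infty(\R)$. Every solution of \eqref{E-eigen} is $e^{-m}$ times a smooth positive function, so that assertion requires $m\in C^\infty(\R)$, and in that case it is contained in (i). Our proof needs no differentiability of $m$ or of $F_0$.
\end{remark}

\begin{remark}[General initial data]
Uniqueness for \eqref{E-eigen} without the condition $\cI(F\Vert\bF)<\infty$ was conjectured in \cite[Remark 1.4]{CPS}. We prove it in Appendix \ref{A-global}, by showing that the normalized profiles converge to $\bF$ in $L^1$ at rate $O(n\kappa^n)$ for every $F_0\in L^1_+(\R)\setminus\{0\}$. The appendix plays no role in the proof of Theorem \ref{T-main}.
\end{remark}

\begin{remark}[Dimension]
Like the theorem of \cite{CPS}, our argument concerns one-dimensional traits. It uses the order of the real line, and it does not recover the extension to $\R^d$ obtained in \cite{KMP}.
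\end{remark}

\medskip
\noindent{\bf Bibliographical notes}.
\smallskip

Quadratic selection was treated in \cite{CLP}, for general initial data. For strongly convex selection we know of two earlier proofs of Theorem \ref{T-main}. Both obtain (ii) by duality from a bound on the $L^\infty$ Wasserstein distance between the conditional laws of the parents of two given individuals. In \cite{CPS} this bound comes from a maximum principle for the Monge--Amp\`ere equation, which requires regularity of the Brenier map up to the boundary of a square. {\sc K. Khudiakova}, {\sc J. Maas} and {\sc F. Pedrotti} \cite{KMP} obtain it in every dimension from a coupling of Langevin diffusions, followed by two regularization steps. In both works, (i) is first proved for a problem truncated to a bounded domain, and a separate tightness argument removes the truncation. For the continuous-time model with small segregation variance we refer to \cite{HM} and its bibliography.

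The functional $\cI$ and the constants $\beta$ and $\kappa$ are taken from \cite{CPS}. Our tools are classical, and we reprove them because the proofs are short. Lemma \ref{L-convolution} is the total positivity of log-concave kernels, see \cite{Karlin} and \cite[Section 1.C]{SS}. The monotonicity behind Lemma \ref{L-comparison} is a case of a theorem of {\sc B. Efron} \cite{Efron}. Lemma \ref{L-concavity} is an instance of the stability of strong log-concavity under convolution, whose link with Efron's theorem is explained in \cite{SW}. The coupling \eqref{E-coupling} is the one-dimensional case of \cite[Proposition 1.1]{KMP}; see also \cite[Proposition 3.1]{CPS}. What we believe to be new is the use of the likelihood ratio order to obtain both the contraction and the quasi-equilibrium.

\medskip
\noindent{\bf Methodological notes}.
\smallskip

\paragraph*{\em Ordering the logarithmic derivatives.} The operator $\cT$ does not preserve the pointwise order of densities. It does preserve the pointwise order of their logarithmic derivatives, provided one of the two densities is log-concave. The bound $\cI(F\Vert\bF)\leq L$ says exactly that $F$ lies between $e^{-Lx}\bF$ and $e^{Lx}\bF$ in this order. It is therefore enough to prove (ii) for these two exponential tilts, and for them it follows by completing a square. The joint law of the parents never has to be transported.

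\medskip

\paragraph*{\em One inequality for contraction and existence.} On logarithmic derivatives, the resulting estimate \eqref{E-Blackwell} has the form of {\sc D. Blackwell}'s conditions of monotonicity and discounting in dynamic programming \cite{Blackwell}. It provides a subsolution and a supersolution, both piecewise linear. The usual monotone iteration between them replaces the truncated problem and the tightness argument.

\medskip
\noindent{\bf Organization of the paper}.
\smallskip

Section \ref{S-contraction} proves the contraction relative to an arbitrary $\beta$-log-concave function. Section \ref{S-existence} uses it to construct $(\blambda,\bF)$, and Section \ref{S-convergence} proves (iii). Appendix \ref{A-global} treats general initial data.

\medskip
\noindent{\bf Notation}.
\smallskip

\noindent$\bullet$ {\bf(Log-concavity)} A function $k\geq0$ is log-concave if $\log k:\R\to[-\infty,\infty)$ is concave. We call $Q$ $\beta$-log-concave if $Q>0$ on $\R$ and $\log Q(x)+\beta x^2/2$ is concave. Such a function is bounded and integrable. Its translates, its reflection and its tilts $e_aQ$, where $e_a(x):=e^{ax}$, are again $\beta$-log-concave.

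\smallskip

\noindent$\bullet$ {\bf(Likelihood ratio order)} For $f\geq0$ and $g>0$ we write $f\preceq g$ if $f/g$ is non-increasing. This relation is transitive.

\section{The one-step contraction}\label{S-contraction}

For $F\in L^1_+(\R)\setminus\{0\}$, the change of variable $s=(x_1+x_2)/2$ gives
\begin{equation}\label{E-convolution}
\cB[F]=G*K_F,\qquad K_F(s):=\frac{2}{\norm F}(F*F)(2s).
\end{equation}
Hence $\cB[F](x)/G(x)=\int_\R e^{xs}e^{-s^2/2}K_F(s)\,ds$. This function is positive and smooth, and it is log-convex by H\"older's inequality. Consequently the function
\begin{equation}\label{E-score}
\cS[F]:=(\log\cB[F])'\quad\mbox{is smooth, and}\quad \cS[F]'\geq-1.
\end{equation}

\subsection{The comparison principle}

\begin{lemma}[Log-concave kernels preserve the order]\label{L-convolution}
Let $k\geq0$ be bounded, log-concave and not almost everywhere zero. If $f,g\in L^1_+(\R)$, $g>0$ and $f\preceq g$, then $k*f\preceq k*g$.
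\end{lemma}

\begin{proof}
We have $k*g>0$, and for $x<x'$ symmetrization in $(y,y')$ gives
\begin{multline*}
(k*f)(x)\,(k*g)(x')-(k*f)(x')\,(k*g)(x)\\
=\iint_{y<y'}\big[k(x-y)k(x'-y')-k(x-y')k(x'-y)\big]\big[f(y)g(y')-f(y')g(y)\big]\,dy\,dy'.
\end{multline*}
The second bracket is non-negative because $f\preceq g$. The first is non-negative by log-concavity, since $x-y$ and $x'-y'$ lie between $x-y'$ and $x'-y$, and the two pairs have the same sum.
\end{proof}

\begin{lemma}[Comparison principle]\label{L-comparison}
Let $F\in L^1_+(\R)\setminus\{0\}$ and let $Q$ be $\beta$-log-concave. If $F\preceq Q$, then $\cS[F]\leq\cS[Q]$.
\end{lemma}

\begin{proof}
Write $F=\int_0^\infty Q_t\,dt$, where $Q_t:=Q\,\mathbf{1}_{\{F/Q>t\}}$. Each non-empty set $\{F/Q>t\}$ is a left half-line or $\R$. For such $t$, the function $Q_t$ is log-concave and $Q_t\preceq Q$. Lemma \ref{L-convolution}, first with $k=Q_t$ and then with $k=Q$, gives
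$$Q_t*F\preceq Q_t*Q\preceq Q*Q.$$
It follows that
$$\frac{F*F}{Q*Q}=\int_0^\infty\frac{Q_t*F}{Q*Q}\,dt$$
is non-increasing, that is, $K_F\preceq K_Q$. By \eqref{E-convolution} and Lemma \ref{L-convolution} with $k=G$ we obtain $\cB[F]\preceq\cB[Q]$, which is the claim.
\end{proof}

\subsection{Translations and exponential tilts}

Let $Q$ be $\beta$-log-concave. The operator $\cB$ commutes with translations, and $G(x-s)\,e^{2as}=e^{2ax+2a^2}G(x+2a-s)$. Inserting this identity into \eqref{E-operators} with $s=(x_1+x_2)/2$, we find for all $h,a\in\R$
\begin{equation}\label{E-symmetries}
\cS[Q(\cdot-h)](x)=\cS[Q](x-h),\qquad \cS[e_aQ](x)=2a+\cS[Q](x+2a).
\end{equation}
Tilts and translates are ordered as follows:
\begin{equation}\label{E-tilt-shift}
e_{\beta h}Q\preceq Q(\cdot-h),\qquad h\geq0.
\end{equation}
Indeed, write $Q(x)=e^{-\beta x^2/2-U(x)}$ with $U$ convex. The logarithm of the quotient of the two sides is then $\beta h^2/2-(U(x)-U(x-h))$, which is non-increasing in $x$.

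\begin{lemma}[Log-concavity after reproduction]\label{L-concavity}
If $Q$ is $\beta$-log-concave, then $\cS[Q]'\leq-\gamma$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{L-comparison} to \eqref{E-tilt-shift} and using \eqref{E-symmetries}, we get
$$\cS[Q](x+2\beta h)-\cS[Q](x-h)\leq-2\beta h,\qquad h>0.$$
Divide by $(1+2\beta)h$ and let $h\to0$.
\end{proof}

\begin{proposition}[One-sided contraction]\label{P-contraction}
Let $F\in L^1_+(\R)\setminus\{0\}$, let $Q$ be $\beta$-log-concave and let $L\geq0$. If $F\preceq e_LQ$, then $\cS[F]\leq\cS[Q]+\kappa L$.
\end{proposition}

\begin{proof}
By Lemma \ref{L-comparison}, \eqref{E-symmetries} and Lemma \ref{L-concavity}, in this order,
$$\cS[F](x)\leq\cS[e_LQ](x)=2L+\cS[Q](x+2L)\leq\cS[Q](x)+2(1-\gamma)L,$$
and $2(1-\gamma)=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(ii)]
Let $Q$ be $\beta$-log-concave, and let $F\in L^1_+(\R)$ be positive with $L:=\cI(F\Vert Q)<\infty$. Then $F\preceq e_LQ$, so $\cS[F]-\cS[Q]\leq\kappa L$. The same argument applies to $F(-\,\cdot)$ and $Q(-\,\cdot)$. Since $\cB$ commutes with reflection, it yields $\cS[F]-\cS[Q]\geq-\kappa L$. The factor $e^{-m}$ cancels in $\cT[F]/\cT[Q]$, so the logarithmic derivative of this quotient is $\cS[F]-\cS[Q]$. Therefore
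\begin{equation}\label{E-contraction}
\cI(\cT[F]\,\Vert\,\cT[Q])\leq\kappa\,\cI(F\Vert Q).
\end{equation}
Statement (ii) follows by induction on $n$, taking for $Q$ the $\beta$-log-concave eigenfunction $\bF$ constructed in the next section.
\end{proof}

\section{Existence and uniqueness of the quasi-equilibrium}\label{S-existence}

Let $\cK$ be the set of continuous functions $b:\R\to\R$ such that $b(x)+\gamma x$ is non-increasing. For $b\in\cK$ define
$$Q_b(x):=\exp\left(-m(x)+\int_0^xb(y)\,dy\right),\qquad \Phi[b]:=\cS[Q_b].$$
Since $\alpha+\gamma=\beta$, the function $Q_b$ is $\beta$-log-concave. By \eqref{E-score} and Lemma \ref{L-concavity},
\begin{equation}\label{E-slopes}
-1\leq\Phi[b]'\leq-\gamma.
\end{equation}
In particular $\Phi$ maps $\cK$ into itself, and by the definition of $\cS$,
\begin{equation}\label{E-conjugacy}
\cT[Q_b]=\cB[Q_b](0)\;Q_{\Phi[b]}.
\end{equation}
Finally, Proposition \ref{P-contraction} says that for $b,\tilde b\in\cK$ and any constant $L\geq0$,
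\begin{equation}\label{E-Blackwell}
b\leq\tilde b+L\quad\Longrightarrow\quad\Phi[b]\leq\Phi[\tilde b]+\kappa L.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-main}(i)]
~

\smallskip
$\diamond$ {\sc Step 1}: Two barriers.\\
The functions $b^-(x):=\min\{-x,-\gamma x\}$ and $b^+(x):=\max\{-x,-\gamma x\}$ belong to $\cK$. Choose $M\geq0$ with $|\Phi[b^\pm](0)|\leq(1-\kappa)M$. Suppose that $b\in\cK$ satisfies
\begin{equation}\label{E-barriers}
b^--M\leq b\leq b^++M.
\end{equation}
Then \eqref{E-Blackwell}, evaluated at $x=0$, gives
$$-M\leq\Phi[b^-](0)-\kappa M\leq\Phi[b](0)\leq\Phi[b^+](0)+\kappa M\leq M.$$
By \eqref{E-slopes} we also have $b^-\leq\Phi[b]-\Phi[b](0)\leq b^+$. Hence $\Phi[b]$ satisfies \eqref{E-barriers} as well.

\medskip
$\diamond$ {\sc Step 2}: Monotone iteration.\\
Set $b_0:=b^++M$ and $b_{n+1}:=\Phi[b_n]$. By {\sc Step 1}, every $b_n$ satisfies \eqref{E-barriers}. In particular $b_1\leq b_0$, and \eqref{E-Blackwell} with $L=0$ gives $b_{n+1}\leq b_n$ for all $n$. So $b_n$ decreases pointwise to a finite limit $b$. The functions $b_n\in\cK$ are $1$-Lipschitz, hence the convergence is locally uniform and $b\in\cK$. Thus $Q_{b_n}\to Q_b$ pointwise.

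Each $b_n$ is non-increasing with $|b_n(0)|\leq M$, so $Q_{b_n}(x)\leq e^{M|x|-m(x)}$, which is integrable. By dominated convergence, $\cB[Q_{b_n}]\to\cB[Q_b]$ pointwise. Passing to the limit in \eqref{E-conjugacy}, written for $b_n$, we obtain $\cT[Q_b]=\cB[Q_b](0)\,Q_b$. As $\cT$ is $1$-homogeneous, the pair
$$\blambda:=\cB[Q_b](0)>0,\qquad\bF:=Q_b/\norm{Q_b}$$
solves \eqref{E-eigen}. The function $\bF$ is $\beta$-log-concave, and $e^m\bF=\cB[\bF]/\blambda$ is smooth.

\medskip
$\diamond$ {\sc Step 3}: Uniqueness.\\
Let $(\lambda,F)$ solve \eqref{E-eigen} with $\cI(F\Vert\bF)<\infty$. Then $\lambda>0$, and \eqref{E-contraction} gives $\cI(F\Vert\bF)\leq\kappa\,\cI(F\Vert\bF)$. Hence $F/\bF$ is constant. Both functions have unit mass, so $F=\bF$ and $\lambda=\blambda$.
\end{proof}

\section{Convergence of the profiles and of the growth rates}\label{S-convergence}

Set $\phi:=G*e^{-m}$, so that $|\phi'|\leq\norm{G'}\leq1$. For every probability density $P$, Fubini's theorem gives
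\begin{equation}\label{E-mass}
\norm{\cT[P]}=\iint_{\R^2}\phi\left(\frac{x_1+x_2}{2}\right)P(x_1)\,P(x_2)\,dx_1\,dx_2.
\end{equation}

\begin{lemma}[Control of entropy and growth rate]\label{L-entropy}
Let $P$ be a positive probability density with $\varepsilon:=\cI(P\Vert\bF)<\infty$. Then
$$\KL(P\Vert\bF)\leq\frac{\varepsilon^2}{\beta},\qquad\big|\,\norm{\cT[P]}-\blambda\,\big|\leq\frac{\varepsilon}{\beta}.$$
\end{lemma}

\begin{proof}
Put $h:=\varepsilon/\beta$. By \eqref{E-tilt-shift} we have $P\preceq e_\varepsilon\bF\preceq\bF(\cdot-h)$. So $P-\bF(\cdot-h)$, which has integral zero, is non-negative to the left of some point and non-positive to its right. Its integral over any left half-line is therefore non-negative. Together with the reflected statement, this gives
$$\int_{-\infty}^{x-h}\bF\leq\int_{-\infty}^xP\leq\int_{-\infty}^{x+h}\bF,\qquad x\in\R.$$
Evaluating the quantile functions of $P$ and $\bF$ at the same uniform random variable, we obtain random variables
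\begin{equation}\label{E-coupling}
X\sim P,\qquad Y\sim\bF,\qquad |X-Y|\leq h.
\end{equation}
The function $w:=\log(P/\bF)$ is $\varepsilon$-Lipschitz, and $\E\,w(Y)\leq\E[e^{w(Y)}-1]=0$. Hence
$$\KL(P\Vert\bF)=\E\,w(X)\leq\E\,w(Y)+\varepsilon h\leq\varepsilon h.$$
Next take two independent copies $(X_i,Y_i)$ of $(X,Y)$. Since $\blambda=\norm{\cT[\bF]}$, formula \eqref{E-mass} gives
\[
\big|\,\norm{\cT[P]}-\blambda\,\big|=\left|\E\left[\phi\left(\frac{X_1+X_2}{2}\right)-\phi\left(\frac{Y_1+Y_2}{2}\right)\right]\right|\leq h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(iii)]
Let $P_n:=F_n/\norm{F_n}$. By (ii) we have $\cI(P_n\Vert\bF)\leq\kappa^nL_0$, and by homogeneity $\norm{F_n}/\norm{F_{n-1}}=\norm{\cT[P_{n-1}]}$. Apply the first estimate of Lemma \ref{L-entropy} to $P_n$ and the second to $P_{n-1}$.
\end{proof}

This completes the proof of Theorem \ref{T-main}.

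\appendix

\section{General initial data and unconditional uniqueness}\label{A-global}

Any solution can be made to satisfy \eqref{H3} by modifying $F_1$ outside $[-R,R]$. The resulting $L^\infty$ Fisher information grows linearly in $R$, whereas the $L^1$ error decays like a Gaussian. Taking $R$ proportional to the number of generations gives the following complement to Theorem \ref{T-main}.

\begin{proposition}[Global convergence]
Assume \eqref{H1}--\eqref{H2}. For every $F_0\in L^1_+(\R)\setminus\{0\}$ there is $C>0$ such that the solution of \eqref{E-model} satisfies
$$\left\Vert\frac{F_n}{\norm{F_n}}-\bF\right\Vert_{L^1}+\left|\frac{\norm{F_n}}{\norm{F_{n-1}}}-\blambda\right|\leq C\,n\,\kappa^n,\qquad n\geq1.$$
In particular, $(\blambda,\bF)$ is the only solution of \eqref{E-eigen}.
\end{proposition}

\begin{proof}
We may assume $\norm{F_0}=1$. Write $P_n:=F_n/\norm{F_n}$ and $\lambda_n:=\norm{F_n}/\norm{F_{n-1}}$. The constants below depend only on $m$ and $F_0$.

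\medskip
$\diamond$ {\sc Step 1}: A lower bound on the mass.\\
There is $c>0$ with $\phi\geq c\,e^{-m}$. For $s\geq1$ this holds because $m\leq m(s)$ on $[s-1,s]$, whence $\phi(s)\geq e^{-m(s)}\int_0^1G$. The case $s\leq-1$ is similar, and on $[-1,1]$ the function $\phi$ is continuous and positive. For $n\geq1$ we have $\lambda_ne^mP_n=\cB[P_{n-1}]$, so $\int e^mP_n=1/\lambda_n$. By \eqref{E-mass}, the convexity of $m$ and two applications of Jensen's inequality,
$$\lambda_{n+1}\geq c\left(\int_\R e^{-m/2}P_n\right)^2\geq c\exp\left(-\int_\R mP_n\right)\geq c\left(\int_\R e^mP_n\right)^{-1}=c\,\lambda_n.$$
Hence $\norm{F_{n+1}}=\lambda_1\cdots\lambda_{n+1}\geq e^{-C_1n^2}$ for some $C_1>0$ and all $n\geq1$.

\medskip
$\diamond$ {\sc Step 2}: Stability in $L^1$.\\
Let $F,\tilde F\in L^1_+(\R)\setminus\{0\}$, with normalizations $P,\tilde P$. Then
\begin{equation}\label{E-L1}
\norm{F}\,\norm{P-\tilde P}\leq2\norm{F-\tilde F},\qquad\norm{\cT[F]-\cT[\tilde F]}\leq3\norm{F-\tilde F}.
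\end{equation}
The first bound follows from the triangle inequality. The second follows from the first and from the identity $F\otimes P-\tilde F\otimes\tilde P=F\otimes(P-\tilde P)+(F-\tilde F)\otimes\tilde P$.

\medskip
$\diamond$ {\sc Step 3}: Modification of the tails.\\
Let $F$ be $F_0$ or $\bF$, and put $v:=\log\cB[F]$. Then $v\leq0$ because $G\leq1$, and $v''\geq-1$ by \eqref{E-score}. Taylor's formula, used twice, gives
$$0\geq v\big(x+v'(x)\big)\geq v(x)+\tfrac12v'(x)^2\geq v(0)+v'(0)\,x-\tfrac12x^2+\tfrac12v'(x)^2.$$
Thus $|\cS[F](x)|\leq C(1+|x|)$. The function $w:=\log(F_1/\bF)$ has derivative $\cS[F_0]-\cS[\bF]$, so $|w'(x)|\leq C(1+|x|)$.

Let $w_R$ be the continuous function that equals $w$ on $[-R,R]$ and is constant on each side of this interval, and set $F^R:=e^{w_R}\bF$. Let $x_*$ be the maximum point of $\bF$, and take $R\geq|x_*|$. By $\beta$-log-concavity,
$$F^R(\pm(R+t))=F_1(\pm R)\,\frac{\bF(\pm(R+t))}{\bF(\pm R)}\leq F_1(\pm R)\,e^{-\beta t^2/2},\qquad t\geq0.$$
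Since $F^R=F_1$ on $[-R,R]$ and $F_1(x)\leq e^{-\alpha x^2/2}$, we conclude that
\begin{equation}\label{E-tails}
\cI(F^R\Vert\bF)\leq C(1+R),\qquad\norm{F^R-F_1}\leq Ce^{-\alpha R^2/2}.
\end{equation}

\medskip
$\diamond$ {\sc Step 4}: Conclusion.\\
Fix $A\geq|x_*|$ with $\alpha A^2/2\geq C_1+1$. For $n\geq1$ take $R:=An$, and let $\tilde P_n$ be the normalization of $\cT^n[F^R]$. By {\sc Step 1}, \eqref{E-L1} and \eqref{E-tails},
$$\norm{P_{n+1}-\tilde P_n}\leq\frac{2\cdot3^n\,\norm{F_1-F^R}}{\norm{F_{n+1}}}\leq C\,3^ne^{-n^2}.$$
On the other hand, Theorem \ref{T-main}(iii), \eqref{E-tails} and Pinsker's inequality $\norm{P-Q}^2\leq2\KL(P\Vert Q)$ give $\norm{\tilde P_n-\bF}\leq Cn\kappa^n$. Adding the two bounds proves the estimate on the profiles. The estimate on the growth rates follows, because $|\lambda_{n+1}-\blambda|\leq3\norm{P_n-\bF}$ by \eqref{E-L1}.

Finally, if $(\lambda,F)$ solves \eqref{E-eigen}, the choice $F_0=F$ gives $P_n=F$ and $\lambda_n=\lambda$ for all $n\geq 1$. Hence $(\lambda,F)=(\blambda,\bF)$.
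\end{proof}

\end{document}
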